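# The Maxwell Decoding Threshold of Counter Braids

Claude

*Autonomous unpublished manuscript*

***Abstract*—A counter braid (CB) stores the sizes of many network flows in a smaller number of shared counters. Rosnes and Graell i Amat bounded the Maxwell decoding threshold of single-layer CBs from above by an area threshold and conjectured that the bound is tight. We disprove the conjecture for every flow node degree $k\ge3$. For $k\ge6$, we show that the threshold guaranteed for all flow sizes is strictly below the area threshold at every compression ratio. We then determine this threshold as $k\to\infty$: it converges to the Donoho–Tanner threshold for nonnegative signals, while the area threshold diverges. We also give a converse for arbitrary graphs, which shows that no form of spatial coupling can make message passing reach the area threshold in general. Finally, for sparse signals and large $k$, we prove that coupled message passing needs about half as many counters as Maxwell decoding of the uncoupled ensemble.**

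## I. Introduction

Measuring the size of every flow on a high-speed link requires a large amount of fast memory. Counter braids (CBs), introduced by Lu *et al.* [1], reduce this cost by letting flows share counters according to a sparse bipartite graph. The sizes are recovered afterwards by a message passing (MP) decoder. A single-layer CB is also a compressed sensing scheme for nonnegative signals [2]. Its main parameters are the flow node degree $k$, the number $\beta$ of counters per flow, and the probability $\epsilon$ that a flow exceeds the minimum size.

Rosnes and Graell i Amat [3] studied optimal decoding of CBs through the Maxwell construction [4]. They defined an area threshold $\bar\epsilon$, identified it with the potential threshold, and gave it as an upper bound on the Maxwell decoding threshold [3, Th. 3]. They conjectured that it equals that threshold, and hence lower-bounds the maximum *a posteriori* (MAP) threshold [3, Conj. 1]. They also observed that the MP threshold of spatially-coupled CBs stays below $\bar\epsilon$, and asked whether another coupling could close the gap. We are not aware of later work that settles either question.

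For Gaussian matrices, the threshold for recovering nonnegative signals was found by Donoho and Tanner [5], [6]. It extends to broad classes of matrices with independent entries [7], [8], under moment conditions that exclude columns of bounded weight. Berinde *et al.* [9] observed experimentally that sparse binary matrices behave in nearly the same way. Korada and Montanari [10] proved that sparse and dense systems have the same free energy in several models as the degree grows. Such comparisons do not decide exact recovery, since a solution may have entries of very different magnitudes.

In this paper, we disprove the conjecture and determine the Maxwell threshold for large $k$. The main result, Theorem 4, is that random binary matrices with a large constant number of ones per column have an exact-recovery threshold arbitrarily close to that of Donoho and Tanner. The proof uses Gordon's inequality [11], as Stojnic [12] did for Gaussian matrices, and the Lindeberg principle [10], [13]. It also treats sparse and spread vectors separately, as in work on the invertibility of random matrices [14]. The additional step is to remove the largest coordinates of a solution and normalize what remains, which handles all magnitudes at once.

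Section II defines the thresholds, and Section III gives two upper bounds. Section IV compares these bounds with the area threshold. Section V treats large degrees, Section VI treats spatial coupling, and Section VII concludes.

## II. Counter Braids

We consider $n$ flows and $m$ counters that do not overflow, with $n\to\infty$ and $m/n\to\beta\in(0,1)$. Each flow is connected to $k\ge3$ distinct counters, chosen uniformly and independently of the other flows. Let $A\in\{0,1\}^{m\times n}$ be the incidence matrix and let $\gamma=k/\beta$.

Subtracting the minimum size from each flow gives a vector $x\ge0$ with i.i.d. entries, and the decoder knows $A$ and $Ax$. The support $S$ of $x$ contains each flow independently with probability $\epsilon$.

### A. Maxwell Decoder

As in [3, Sec. V], Maxwell decoding amounts to finding the nonnegative integer solutions of $Ax'=Ax$. In the compressed sensing setting of [3, Sec. IX], the solutions are real.

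**Definition 1.** A flow $f$ is *ambiguous* if $z_f\ne0$ for some $z$ in the cone
$$\mathcal C(A,S)=\{z\in\mathbb R^n: Az=0,\ z_j\ge0\text{ for }j\notin S\}.$$

The following facts are standard (cf. [5]).

**Lemma 1.**

1. A flow is ambiguous if and only if its value differs between two nonnegative real solutions. The same holds for integer solutions if $x$ is integer and its nonzero entries exceed a constant $M(A)$.
2. A flow whose lower and upper MP estimates agree is not ambiguous.
3. There is a vector $w$ such that $A^{\mathsf T}w$ vanishes on $S$, is nonnegative outside $S$, and is positive at every unambiguous flow outside $S$.

*Proof:* If $x'$ is a solution, then $x'-x\in\mathcal C(A,S)$. Conversely, if $z\in\mathcal C(A,S)$, then $x+tz$ is a solution for small $t>0$. The cone has finitely many integer generators, which gives $M(A)$.

By induction on the iterations, the MP messages bound every nonnegative real solution from below and above. This gives part 2.

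For an unambiguous $f\notin S$, Farkas' lemma gives a vector with the first two properties in part 3 and with $(A^{\mathsf T}w)_f>0$. Sum these vectors. ∎

**Definition 2.** The *Maxwell threshold* $\epsilon_{\rm M}(k,\beta)$ is the supremum of those $\epsilon$ for which the fraction of ambiguous flows tends to zero in probability.

Like the threshold in [3], this quantity does not depend on the sizes of the nonzero flows. By Lemma 1, it is the threshold for real signals, and the threshold guaranteed for all integer flow sizes. A particular integer distribution may allow decoding beyond it, so we also treat fixed distributions. We say that the decoder *fails for a distribution* if, for some $c>0$, there are at least $e^{cn}$ nonnegative integer solutions with high probability.

### B. Area Threshold

Let $g(t)=1-\exp(-\gamma(1-e^{-\gamma t})^{k-1})$. By [3, Th. 2], the area threshold is the largest $\epsilon$ for which the potential $tg(t)-\int_0^tg-\epsilon g(t)^k/k$ is nonnegative on $[0,1]$. That is,
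$$\bar\epsilon(k,\beta)=\inf_{0<t\le1}\frac{k}{g(t)^k}\Big(tg(t)-\int_0^tg\Big).\tag{1}$$
As in [3], values above one are allowed.

### C. Notation

Logarithms are natural, and "w.h.p." means with probability tending to one as $n\to\infty$. We write $h$ for the binary entropy and $D(\cdot\|\cdot)$ for the binary divergence. The variable $\Pi_a$ is Poisson with mean $a$, and $H(a)$ is its entropy. Finally, $F(u)=-\ln(1-u)$.

## III. Upper Bounds on the Maxwell Decoding Threshold

### A. A Bound for Arbitrary Graphs

We use McMullen's upper bound theorem [15]. It states that a $d$-dimensional polytope with at most $n$ vertices has at most $\sum_{i=0}^s\binom{d-i}{s-i}c_i$ faces of dimension $s-1$, for $0\le s\le d$. Here $c_i=c_{d-i}=\binom{n-d-1+i}{i}$ for $i\le d/2$.

**Theorem 1.** Let $\beta<2\epsilon/(1+\epsilon)$. There is $\tau>0$ such that, for all large $n$ and every nonnegative $m\times n$ matrix with $m\le\beta n$, more than $\tau n$ flows are ambiguous with probability at least $1-e^{-\tau n}$. In particular,
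$$\epsilon_{\rm M}(k,\beta)\le\frac{\beta}{2-\beta}.$$

*Proof:* We first bound the probability that $\mathcal C(A,S)=\{0\}$. It is zero if $A$ has a zero column. Otherwise, scale the columns to have sum one. Their convex hull is a polytope of dimension $d<m$.

If $\mathcal C(A,S)=\{0\}$, the columns in $S$ are linearly independent. By Lemma 1, they are exactly the columns on a proper face, of dimension $|S|-1$. Distinct supports therefore give distinct faces. Summing the face bounds with weights $\epsilon^s(1-\epsilon)^{n-s}$ gives
$$\Pr(\mathcal C(A,S)=\{0\})\le(1-\epsilon)^{n-d}\sum_{i=0}^dc_i\epsilon^i\le2\sum_{i\le d/2}\binom{n-d-1+i}{i}\epsilon^i(1-\epsilon)^{n-d}.$$
The last sum is the probability of at most $d/2$ successes before the $(n-d)$-th failure in Bernoulli$(\epsilon)$ trials. It increases with $d$, so it is at most
$$\Pr\big(\mathrm{Bin}(n-\lceil m/2\rceil,\epsilon)\le m/2\big).$$
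Since $\epsilon(1-\beta/2)>\beta/2$, there are $c,\tau_0>0$ such that the bound is at most $e^{-cn}$ for every nonnegative matrix with at most $(\beta+\tau_0)n$ rows.

Now suppose that all ambiguous flows lie in a set $U$ of size $\lfloor\tau n\rfloor$, with $\tau\le\tau_0$. Appending the unit rows indexed by $U$ makes the cone trivial. A union bound over $U$ shows that this has probability at most $e^{(h(\tau)-c)n}$, which suffices for small $\tau$. ∎

The constant is optimal among nonnegative real matrices. Vandermonde matrices with positive nodes give cyclic polytopes, which attain the face bounds. For them the cone is trivial w.h.p. when $\beta>2\epsilon/(1+\epsilon)$.

### B. A Bound for Every Flow Size Distribution

The second bound refines the usual comparison of source entropy with counter entropy by a change of measure, in the spirit of the planting argument of [16]. Put
$$a=\gamma\epsilon,\qquad \pi=(1-e^{-a})^k,\qquad \pi'=\epsilon+(1-\epsilon)\pi,$$
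$$\Sigma(\epsilon)=h(\epsilon)-\beta H(a)+D(\pi'\|\pi).$$

**Theorem 2.** If $\Sigma(\epsilon_0)>0$, the decoder fails for every distribution with $\epsilon\ge\epsilon_0$, and $\epsilon_{\rm M}\le\epsilon_0$. If $x$ is binary and $\epsilon=\epsilon_0$, its conditional entropy given $A$ and $Ax$ is at least $n(\Sigma(\epsilon_0)-o(1))$.

*Proof:* Evaluate $a,\pi,\pi'$ at $\epsilon_0$. By thinning $S$, we obtain a Bernoulli$(\epsilon_0)$ vector $b\le x$. Let $Z(A,y)$ count the binary solutions of $Ab'=y$. Every such solution for $y=Ab$ gives a solution $x-b+b'$ of the original system.

Let $T(A,y)$ count the flows all of whose counters are nonzero in $y$. Let $Q$ be the product Poisson$(a)$ law on $m$ coordinates. By the weak law of large numbers, $y=Ab$ satisfies the following w.h.p., up to errors $o(n)$:

- $\sum_cy_c=k\epsilon_0n$;
- $y$ has $(1-e^{-a})m$ nonzero entries;
- $-\ln Q(y)=mH(a)$;
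- $T(A,y)=\pi'n$.

Call this event $\mathcal E$. At most $e^{mH(a)+o(n)}$ vectors $y$ satisfy the first three conditions. For each such fixed $y$, the variable $T(A,y)$ is binomial with parameters $n$ and $\pi+o(1)$. It therefore meets the fourth condition with probability at most $e^{-nD(\pi'\|\pi)+o(n)}$.

On $\mathcal E$, we also have $\Pr(Ab=y\mid A)=Z(A,y)e^{-nh(\epsilon_0)+o(n)}$. Summing over $y$ gives
$$\Pr(\mathcal E,\ Z\le z)\le z\,e^{-n\Sigma(\epsilon_0)+o(n)}.$$
Thus $Z\ge e^{n(\Sigma(\epsilon_0)-o(1))}$ w.h.p.

The $Z$ binary solutions agree on all unambiguous flows, so at least $\log_2Z$ flows are ambiguous. They also have equal weight, so the posterior law of $b$ is uniform on them. ∎

## IV. Comparison With the Area Threshold

**Lemma 2.** Let $y=\gamma^{-1/(k-1)}$. Then

1. $\bar\epsilon\ge\beta F((1-1/k)y)$ for $k\ge3$;
2. $\bar\epsilon\ge\beta F(0.91y)$ for $k\ge6$;
3. $\bar\epsilon\ge2.649\,\gamma^{-3/2}$ for $k=3$.

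*Proof:* See Appendix A. ∎

**Theorem 3.**

1. For every $k\ge6$ and every $\beta\in(0,1)$, we have $\epsilon_{\rm M}(k,\beta)<\bar\epsilon(k,\beta)$.
2. For every $k\ge3$ and all sufficiently small $\beta$, there is $\epsilon_0<\bar\epsilon(k,\beta)$ with $\Sigma(\epsilon_0)>0$.
3. For every $\epsilon\in(0,1)$ and all sufficiently large $k$, there is $\beta$ with $\epsilon<\bar\epsilon(k,\beta)$ at which the decoder fails for every distribution with parameter $\epsilon$.

By part 2 and Theorem 2, both assertions of [3, Conj. 1] are false for every $k\ge3$. The area threshold is neither the Maxwell threshold nor a general lower bound on the MAP threshold. By part 3, no choice of flow size distribution makes the conjectured equality hold for all $k$ and $\beta$.

*Proof of part 1:* Put $f=F(0.91y)$, so that $\bar\epsilon\ge\beta f$.

We first show that $f>1/(2-\beta)$ when $\beta\ge1/8$. Since $y\ge(\beta/6)^{1/5}$, it suffices that
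$$0.91(\beta/6)^{1/5}>1-e^{-1/(2-\beta)}\qquad(1/8\le\beta\le1).\tag{2}$$
The left side is concave and the right side is convex. At the endpoints, the two sides are $0.4195\ldots>0.4133\ldots$ and $0.6359\ldots>0.6321\ldots$, which proves (2).

The inequality $f>1/(2-\beta)$ also holds when $\beta\le1/8$ and $f>8/15$. Theorem 1 settles both cases.

It remains to treat $f\le8/15$. We show that $\Sigma(\beta f)>0$. Continuity and Theorem 2 then give $\epsilon_{\rm M}<\beta f$.

Let $\epsilon=\beta f$ and $a=kf$. Here $y\le0.4543$, so $\epsilon=ky^{k-1}f\le0.062$. Put $\psi(f)=f/(1-e^{-f})$ and $L(a)=\mathbb E\ln(\Pi_a!)$. Then
$$\frac ay=0.91k\psi(f),\qquad H(a)=a-a\ln a+L(a),\qquad h(\epsilon)\ge\epsilon\Big(\ln\frac1\epsilon+1-\epsilon\Big).$$
Dropping the divergence term gives
$$\frac{\Sigma(\epsilon)}{\epsilon}\ge\Psi(k,f):=(k-1)\ln(0.91k\psi(f))+0.938-k-\frac{L(kf)}f.$$

By Jensen's inequality,
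$$L'(a)=\mathbb E\ln(1+\Pi_a)\le\ln(1+a),\qquad L''(a)\ge\mathbb E\frac1{\Pi_a+2}\ge\frac1{a+2}.$$
Hence $(L(a)/a)'=\int_0^1sL''(sa)\,ds\ge1/(2(a+2))$. Since $(\ln\psi)'\le1/2$ and $a+2\le k$, we obtain
$$\partial_f\Psi\le\frac{k-1}2-\frac{k^2}{2(a+2)}<0.$$
At $f=8/15$ and $k\ge6$,
$$\partial_k\Psi\ge\ln\frac{0.91k\psi(f)}{1+kf}-\frac1k\ge\ln1.67-\frac16>0.$$
Thus $\Psi(k,f)\ge\Psi(6,8/15)$. Summing the Poisson series gives $L(3.2)=2.4887\ldots$, so
$$\Psi(6,8/15)>9.761+0.938-6-4.669>0.$$

*Proof of part 2:* Let $\epsilon_0=t\gamma^{-k/(k-1)}$ and $d=t^{k-1}$, and let $\beta\to0$. Then $a\to0$ and $a^k=d\epsilon_0$. Consequently,
$$h(\epsilon_0)/\epsilon_0=\ln(1/\epsilon_0)+1+o(1),$$
$$\beta H(a)/\epsilon_0=\ln(1/(d\epsilon_0))+k+o(1),$$
$$D(\pi'\|\pi)/\epsilon_0=(d+1)\ln(1+1/d)-1+o(1).$$
It follows that
$$\Sigma(\epsilon_0)/\epsilon_0\longrightarrow\ln d+(d+1)\ln(1+1/d)-k.$$

For $k\ge4$, take $t=e$. The limit is positive because $(d+1)\ln(1+1/d)>1$. Lemma 2 gives $\bar\epsilon\ge(k-1)\gamma^{-k/(k-1)}>\epsilon_0$.

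For $k=3$, take $t=\sqrt7<2.649$. The limit is $8\ln8-7\ln7-3>0.014$, and Lemma 2 again gives $\bar\epsilon>\epsilon_0$.

*Proof of part 3:* Let $\epsilon_0=\min(\epsilon,1/2)$. Choose $c$ with $\epsilon<c<2h(\epsilon_0)$, and put $\beta=c/\ln k$. As $k\to\infty$, Lemma 2 gives $\bar\epsilon\ge c-o(1)$. The bound $H(a)\le\frac12\ln(2\pi e(a+1/12))$ gives $\Sigma(\epsilon_0)\ge h(\epsilon_0)-c/2-o(1)>0$. Apply Theorem 2. ∎

## V. The Maxwell Decoding Threshold for Large Degrees

For $\theta\in(0,1]$ and a standard Gaussian variable $\mathsf z$, define
$$\delta(\theta)=\min_{u\in\mathbb R}\Big\{\theta(1+u^2)+(1-\theta)\,\mathbb E(\mathsf z-u)_+^2\Big\}.$$
This is the Donoho–Tanner curve for nonnegative signals [5], [12]. It increases continuously from $0$ to $\delta(1)=1$, and $\delta(\theta)\sim2\theta\ln(1/\theta)$ as $\theta\to0$ [6].

**Theorem 4.** Fix $\beta,\epsilon\in(0,1)$ and $\eta>0$. For all sufficiently large $k$, the following hold w.h.p.

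1. If $\beta>\delta(\epsilon)$, no flow is ambiguous.
2. If $\beta<\delta(\epsilon)$, all but at most $\eta n$ of the flows outside $S$ are ambiguous.

Consequently,
$$\lim_{k\to\infty}\epsilon_{\rm M}(k,\beta)=\delta^{-1}(\beta).$$

In contrast, Lemma 2 gives $\bar\epsilon(k,\beta)\ge(1-o(1))\beta\ln k$.

Both parts follow from one proposition, applied to $A$ and to its transpose.

**Proposition 1.** Let $B$ be $A$ or $A^{\mathsf T}$, of size $p\times q$, and let $\rho=\lim p/q$. Fix sets $I$ of rows and $J$ of columns with $|I|/p\to\theta>0$ and $|J|/q\to\theta'>0$. Define
$$\mathcal K=\{x\in\mathbb R^q:\ x_j\ge0\ (j\notin J),\ \ (Bx)_i=0\ (i\in I),\ \ (Bx)_i\ge0\ (i\notin I)\}.$$
Suppose that $\rho\,\delta(\theta)>\delta(\theta')$. For every sufficiently small $\eta>0$ and all sufficiently large $k$, w.h.p. every $x\in\mathcal K$ has at most $\eta m/k$ nonzero entries, and $Bx$ has at most $2\eta p$ nonzero entries.

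*Proof:* See Appendix B. ∎

In the next proof and in Appendix B, we let all $kn$ edges choose their counters independently, and let $A$ count multiplicities. For fixed $k$, the probability of no repeated edge stays bounded away from zero. Conditioning on this event gives the original ensemble, so statements holding w.h.p. transfer to it.

*Proof of Theorem 4:* Condition on $S$, with $|S|/n\to\epsilon$.

For part 2, take $B=A^{\mathsf T}$, $I=S$, and let $J$ contain all columns. The hypothesis of Proposition 1 becomes $\delta(\epsilon)/\beta>1$. The vector $w$ of Lemma 1 belongs to $\mathcal K$, so at most $2\eta n$ flows outside $S$ are unambiguous. Since $\eta$ is arbitrary, part 2 follows.

For part 1, take $B=A$, $J=S$, and let $I$ contain all rows. The hypothesis becomes $\beta>\delta(\epsilon)$, and $\mathcal K=\mathcal C(A,S)$. It remains to exclude kernel vectors with $1\le s\le\eta m/k$ nonzero entries, where we take $\eta\le1/8$.

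The $ks$ edges leaving the support of such a vector hit no counter exactly once. At least half of them therefore land on a counter already hit. The probability that such a support exists is at most
$$\sum_s\binom ns2^{ks}\Big(\frac{ks}m\Big)^{ks/2}\le\sum_s\bigg[\frac{4ekn}{m}\Big(\frac{4ks}m\Big)^{k/2-1}\bigg]^s.$$
For large $k$, every bracket is at most $1/2$. For fixed $s$, the bracket tends to zero as $n\to\infty$. The sum therefore tends to zero. ∎

## VI. Spatially-Coupled Counter Braids

### A. No Coupling Reaches the Area Threshold

Theorem 1 makes no assumption on the graph. Together with Lemma 1 and (2), it answers the question on alternative couplings in [3, Sec. VIII].

**Corollary 1.** On any sequence of single-layer CB graphs with $m/n\to\beta$, MP decoding leaves a positive fraction of flows undetermined when $\epsilon>\beta/(2-\beta)$. This holds for every flow size distribution. For $k\ge6$ and $\beta\ge1/8$, no coupling can therefore give threshold saturation to $\bar\epsilon(k,\beta)$.

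For the example $k=6$, $\epsilon=2^{-1.5}$ in [3], the area threshold corresponds to $\beta\approx0.43$, and coupled MP decoding works at $\beta\approx0.57$. Corollary 1 shows that every graph needs $\beta>0.522$. More than half of the observed gap is thus unavoidable.

### B. Coupling Can Exceed the Uncoupled Maxwell Threshold

Consider the coupled ensemble of [3, Sec. VI] with chain length $N$ and smoothing parameter $k$. It uses $\beta(N+k-1)/N$ counters per flow. Indexed by flow position, two iterations of its density evolution read
$$y_j=1-\exp\Big(-\frac1\beta\sum_{i=j-k+1}^jx_i\Big),\qquad u_i=\Big(\frac1k\sum_{j=i}^{i+k-1}y_j\Big)^{k-1},$$
$$v_j=1-\exp\Big(-\frac1\beta\sum_{i=j-k+1}^ju_i\Big),\qquad x_i^+=\epsilon\Big(\frac1k\sum_{j=i}^{i+k-1}v_j\Big)^{k-1}.$$
Initially $x_i=\epsilon$ for $1\le i\le N$. Outside this range, $x_i=u_i=0$ throughout.

**Theorem 5.** Let $0<\epsilon\le1/e$ and $\beta=\epsilon(\ln(1/\epsilon)+5)$. For all sufficiently large $k$ and every $N$, the recursion converges to zero.

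For small $\epsilon$, this value of $\beta$ is about half of $\delta(\epsilon)$. By Theorem 4, coupled MP decoding then succeeds where Maxwell decoding of the uncoupled ensemble fails for real signals. Gains of coupled sparse matrices over $\ell_1$ thresholds were observed numerically in [3] and, for verification decoding, in [17].

*Proof:* Dropping the boundary conditions only increases the recursion and makes it shift invariant. Put $r=\epsilon/\beta\le1/6$ and
$$X_i=\max\{k^{-3},\ \epsilon\min(1,e^{i/2})\}.$$
We claim that $x\le X$ implies $x_i^+\le X_{i-1}$ when $k$ is large.

Since $\sum_{i\le0}e^{i/2}<2.55$, we have $1-y_j\ge e^{-r(j_++3)}$. Also,
$$u_i\le\exp\Big(-\frac{k-1}k\sum_{j=i}^{i+k-1}(1-y_j)\Big).$$
For $-k/2\le i\le0$, this gives
$$u_i\le\exp\big(-e^{-4r}(|i|+1/r)\big)\le e^{4-1/r}e^{-|i|/2}=(\epsilon/e)\,e^{-|i|/2}.$$
For $i<-k/2$, it gives $u_i\le e^{-k/4}$.

Hence $v_j\le2.55r/e+ke^{-k/4}/\beta\le1/4$ for $j\le0$. For $i\le0$, it follows that
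$$x_i^+\le\epsilon\exp\big(-\tfrac12\min(1-i,k)\big)\le X_{i-1}.$$
For $i\ge1$, we have $x_i^+\le\epsilon=X_{i-1}$. This proves the claim.

The initial profile lies below $X$. After finitely many rounds, therefore, $M=\max_{1\le i\le N}x_i\le k^{-3}$. From then on, each round replaces $M$ by at most $(\gamma(\gamma M)^{k-1})^{k-1}\le M/2$. ∎

## VII. Conclusion

The area threshold does not describe optimal decoding of CBs. For large degrees, the Maxwell threshold is given by the Donoho–Tanner curve. The area threshold lies beyond what MP decoding can achieve on any graph, while spatial coupling can carry MP decoding past the uncoupled Maxwell threshold.

We have not determined $\epsilon_{\rm M}(k,\beta)$ at a fixed degree, nor the exact threshold for a fixed integer distribution. For $k\in\{3,4,5\}$, the strict inequality $\epsilon_{\rm M}<\bar\epsilon$ is proved here only for small $\beta$.

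## Appendix A: Proof of Lemma 2

Put $\alpha=1/(k-1)$ and $I(s)=\int_0^sF(t)^\alpha\,dt$. The inverse of $g$ is $t\mapsto F(yF(t)^\alpha)/\gamma$. Hence (1) and Jensen's inequality give
$$\bar\epsilon=\beta\inf_{0<s\le g(1)}s^{-k}\int_0^sF(yF(t)^\alpha)\,dt\ge\beta\inf_{0<s\le g(1)}s^{1-k}F\big(yI(s)/s\big).\tag{3}$$

Write $r=1-s$ and $\ell=\ln(1/r)$. We have
$$I(s)\ge\frac{s^{1+\alpha}}{1+\alpha},\qquad I(s)\ge\Gamma(1+\alpha)-r(1+\ell)^\alpha.\tag{4}$$
The first bound uses $F(t)\ge t$. The second uses Jensen's inequality on $[s,1]$, where $F$ has mean $1+\ell$. We also use $r(\ell-b)\le e^{-b-1}$, valid for every real $b$.

The function $E(u)=uF'(u)/F(u)$ is increasing, because $F$ is a power series with positive coefficients. Thus $F(su)\ge s^{E(u)}F(u)$ for $s\le1$. Moreover, $E(u)\le1/(1-u)$.

*Part 1:* By (4), $I(s)/s\ge(1-1/k)s^\alpha$. Now use (3), $E(1-1/k)\le k$, and $k\alpha\le k-1$.

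*Part 2:* We claim that $I(s)\ge0.91s^2$ when $\alpha\le1/5$. For $s\le0.7$, this follows from the first bound in (4). For $r\le0.3$, the second gives
$$I(s)-0.91s^2\ge0.918-r(1+\ell/5)-0.91(1-1.7r)=0.008-\frac{r(\ell-2.735)}5>0.$$
Now use (3) and $E(0.91)<5\le k-1$.

*Part 3:* We claim that $I(s)\ge0.883s^3$ when $\alpha=1/2$. For $s\le0.82$, use the first bound in (4). For $r\le0.18$, put $c=2.198$, so that $0.883s^3\le0.883-cr$. Then
$$I(s)-0.883s^3\ge0.003-r\big(\sqrt{1+\ell}-c\big)\ge0.003-\frac{r(1+\ell-c^2)}{2c}\ge0.003-\frac{e^{-c^2}}{2c}>0.$$
The result follows from (3) and $F(u)\ge u$. ∎

## Appendix B: Proof of Proposition 1

Fix $\eta\le1/2$ such that $\rho e^{-\eta}\delta(\theta)>\delta(\theta')$. Let $\lambda=kq/m$ be the mean row sum of $B$. For $x\in\mathbb R^q$, put
$$\bar x=\frac1q\sum_jx_j,\qquad\sigma(x)=\sqrt{\lambda/q}\,\|x\|_2,\qquad\mathcal X(\alpha)=\{x:\|x\|_\infty\le1,\ \sigma(x)\le\alpha\}.$$
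Constants $C$ depend only on $\beta,\theta,\theta',\eta$. We write $o_k(1)$ for a quantity that tends to zero when first $n\to\infty$ and then $k\to\infty$, with all other parameters fixed.

### A. Uniform Estimates

**Lemma 3.** Let $\Lambda(t)=e^t-1-t$. Suppose that a random $p\times q$ matrix $M$ satisfies
$$\ln\mathbb E\,e^{s^{\mathsf T}Mx}\le\mu\sum_j\Lambda(|x_j|)$$
for all $s\in\{\pm1\}^p$ and $x\in\mathbb R^q$. For every $L>0$, w.h.p.
$$\sup_{x\in\mathcal X(\alpha)}\|Mx\|_1\le\frac2L\Big(\frac{\mu\alpha^2qe^L}{\lambda}+p+2q\Big).$$

*Proof:* We have $\Lambda(Lt)\le e^Lt^2$ on $[0,1]$. For fixed $s$ and $x\in\mathcal X(\alpha)$, Chernoff's bound shows that $s^{\mathsf T}Mx$ exceeds half the stated bound with probability at most $e^{-p-2q}$. Take a union bound over the $2^p$ vectors $s$ and a $1/2$-net of $\mathcal X(\alpha)$ in its own norm. Such a net needs at most $5^q$ points, and the supremum is at most twice the maximum over the net. ∎

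Give each flow $f$ an infinite i.i.d. sequence of uniform counters. Let $A$ use the first $k$ of them. Let $A'$ use the first $d_f$, where the $d_f$ are independent Poisson$(k)$ variables. Define $B'$ from $A'$ as $B$ is defined from $A$. Its entries are i.i.d. Poisson$(\lambda/q)$.

Put $W=B'-\mathbb EB'$. Lemma 3, with $\mu=\lambda p/q$ and $e^L=1+\alpha^{-2}$, gives for each fixed $\alpha\le1$, w.h.p.,
$$\sup_{x\in\mathcal X(\alpha)}\|Wx\|_1\le\omega(\alpha)p,\qquad\omega(\alpha)=\frac{C}{\ln(1+\alpha^{-2})}.\tag{5}$$

We next compare $B$ with $B'$. Flows with $|d_f-k|>k^{2/3}$ contribute only $o_k(1)p$ edges to $B-B'$, w.h.p. Let $M$ be the part of $B-B'$ due to the other flows. Put $\Delta_f=k-d_f$ for those flows and $\Delta_f=0$ otherwise.

Given $d=(d_f)$, the edges of $M$ are independent. Since $\ln\mathbb Ee^{Y-\mathbb EY}\le\mathbb E\Lambda(|Y|)$, Lemma 3 applies to $M-\mathbb E[M\mid d]$ with $\mu=k^{2/3}(1+n/m)$. Taking $e^L=\lambda/\mu$ bounds its supremum over $\mathcal X(1)$ by $o_k(1)p$.

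The conditional mean acts on $x\in\mathcal X(1)$ as follows.

- If $B=A$, it gives the constant vector with entries $\langle\Delta,x\rangle/m$. These are bounded by $C$, since $\|\Delta\|_2^2\le2kn$ w.h.p. and $\|x\|_2^2\le m/k$.
- If $B=A^{\mathsf T}$, it gives $\bar x\Delta$, whose $\ell_1$ norm is at most $k^{-1/3}|\lambda\bar x|\,p$.

Thus, w.h.p., every $x\in\mathcal X(1)$ satisfies
$$Bx=Wx+u\mathbf1+e,\qquad|u-\lambda\bar x|\le C,\qquad\|e\|_1\le o_k(1)(1+|u|)p,\tag{6}$$
for some scalar $u$ and vector $e$.

Let $\Omega$ range over column sets of size $\lfloor\eta m/k\rfloor$, and put $\nu_i=(B'\mathbf1_\Omega)_i$. We have $\mathbf1_\Omega\in\mathcal X(1)$. Lemma 3 applies in the same way to the entrywise absolute value of $M$, whose conditional mean sends $\mathbf1_\Omega$ to a vector of $\ell_1$ norm at most $\mu|\Omega|=o_k(1)p$. Hence, w.h.p., for every $\Omega$,
$$(B\mathbf1_\Omega)_i=\nu_i\quad\text{for all but }o_k(1)p\text{ rows}.\tag{7}$$

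For fixed $\Omega$, the $\nu_i$ are i.i.d. Poisson with mean $\eta-o(1)$. There are only $e^{o_k(1)q}$ choices of $\Omega$. By Hoeffding's inequality and (7), the following hold w.h.p. for every $\Omega$:

- each of the sets $I_j=\{i\in I:(B\mathbf1_\Omega)_i=j\}$, $j=0,1$, has at least $\theta\eta p/2$ elements;
- at most $2\eta p$ rows of $B$ meet $\Omega$.

The second fact reduces the proposition to its assertion about the support of $x$.

### B. Normalizing a Solution

Suppose that $x\in\mathcal K$ has more than $\eta m/k$ nonzero entries. Let $\Omega$ index its $\lfloor\eta m/k\rfloor$ largest entries in absolute value, and let $t>0$ be the smallest of these absolute values. Let $x^\circ$ be $x$ with the entries in $\Omega$ set to zero. Then
$$(Bx^\circ)_i=0\quad(i\in I_0),\qquad|(Bx^\circ)_i|\ge t\quad(i\in I_1).$$

Fix $\alpha\le1$ with $\omega(\alpha)<\theta\eta/8$. Suppose that $x^\circ/t\in\mathcal X(\alpha)$. Applying (5) and (6) to this vector on $I_0$ and on $I_1$, and adding, gives
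$$\big(|u|+(1-|u|)_+\big)\frac{\theta\eta}2\le2\omega(\alpha)+o_k(1)(1+|u|).$$
This is impossible for large $k$. Hence $\sigma(x^\circ)>\alpha t$.

Rescale $x$ so that $\sigma(x^\circ)=1$. Then $\|x^\circ\|_\infty\le K:=1/\alpha$. Apply (5) and (6) to $x^\circ/K$ and multiply by $K$. The rows in $I_0$ now give $|u|\le C$, and hence $|\lambda\bar x^\circ|\le C$.

Put $T_i=\{0\}$ for $i\in I$ and $T_i=[0,\infty)$ otherwise. On rows that do not meet $\Omega$, we have $(Bx^\circ)_i\in T_i$. By (6) and (7),
$$\sum_{i:\nu_i=0}\min\{1,\operatorname{dist}(u+(Wx^\circ)_i,T_i)\}\le o_k(1)p.\tag{8}$$
It remains to show that, w.h.p., no such $x^\circ$ exists.

### C. Discretization

Let $V=\{j:|x_j^\circ|>\lambda^{-3/8}\}$, so that $|V|\le q\lambda^{-1/4}$. Round the entries of $x^\circ$ on $V$ toward zero to multiples of $1/\lambda$, and call the resulting vector $v$, with $v=0$ off $V$. Round $u$ in the same way. Let $b$ be the restriction of $x^\circ$ to the complement of $V$.

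The error $x^\circ-v-b$ lies in $\lambda^{-1/2}\mathcal X(1)$. By (5), inequality (8) remains true with $v+b$ in place of $x^\circ$. The number of possible triples $(\Omega,v,u)$ is $e^{o_k(1)q}$.

The restriction of $x^\circ$ to $V$ has $\ell_1$ norm at most $q\lambda^{-5/8}$. For large $k$, the vector $b$ therefore belongs to the set $\mathcal B$ of vectors that vanish on $\Omega\cup\operatorname{supp}v$, are nonnegative outside $J$, and satisfy
$$\|b\|_\infty\le\lambda^{-3/8},\qquad\sqrt\lambda\,|\bar b|\le2\lambda^{-1/8},\qquad\tfrac12\le\sigma(v)^2+\sigma(b)^2\le1.\tag{9}$$

Let $\tau,\zeta>0$ be small constants, chosen below in that order. Take a $\zeta$-net $\mathcal B_0\subset\mathcal B$ in the norm with unit ball $\mathcal X(1)$, with $|\mathcal B_0|\le(3/\zeta)^q$.

Fix a smooth nondecreasing function $\varphi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\tau,\infty)$. Each function $\varphi_i(y)=\varphi(\operatorname{dist}(y,T_i))$ is smooth with bounded derivatives. Put $\xi_i=u+(Wv)_i$ and
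$$\Phi=\min_{b\in\mathcal B_0}\sum_{i:\nu_i=0}\varphi_i\big(\xi_i+(Wb)_i\big).$$
By (5) and (8), the existence of $x^\circ$ implies that some triple satisfies
$$\Phi\le(C_\tau\zeta+o_k(1))p,\tag{10}$$
where $C_\tau$ may also depend on $\tau$.

### D. The Gaussian Problem

Fix a triple. Replace the entries of $W$ outside the columns in $\Omega\cup\operatorname{supp}v$ by independent $\mathcal N(0,\lambda/q)$ variables. Denote the resulting minimum by $\Phi_G$. The variables $\nu_i$ and $\xi_i$ are unchanged.

We use Gordon's comparison inequality [11] in the following form. Let $\mathcal D$ be a finite set and $\mathcal T$ a nonempty closed set. Let the matrix $G$, the vectors $\mathsf g,\mathsf h$, and the scalar $\mathsf z$ have independent standard Gaussian entries. Then, for every $c$,
$$\Pr\Big(\min_{a\in\mathcal D}\{\operatorname{dist}(Ga,\mathcal T)+\mathsf z\|a\|_2\}\ge c\Big)\ge\Pr\Big(\min_{a\in\mathcal D}\{\operatorname{dist}(\|a\|_2\mathsf h,\mathcal T)+\langle\mathsf g,a\rangle\}\ge c\Big).\tag{11}$$
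In the usual min–max formulation, the minimum is over $(a,y)\in\mathcal D\times\mathcal T$ and the maximum is over unit vectors.

Condition on $(\nu,\xi)$ and retain the rows with $\nu_i=0$. Take $\mathcal D=\sqrt{\lambda/q}\,\mathcal B_0$. Let $\mathcal T$ consist of the vectors $y$ such that $\xi_i+y_i\in T_i$ for all but at most $\tau p$ retained rows. We bound the two terms on the right side of (11), averaging again over $(\nu,\xi)$.

The variable $\xi_i$ is independent of $\nu_i$, with mean $u$ and variance $\sigma(v)^2$. Its $r$-th cumulant is at most $K^{r-2}$ in absolute value for $r\ge2$, so its moments are bounded uniformly. For $\sigma\in[0,1]$, Jensen's inequality gives
$$\theta\,\mathbb E(\xi_i+\sigma\mathsf h_i)^2+(1-\theta)\,\mathbb E(\xi_i+\sigma\mathsf h_i)_-^2\ge\theta\sigma(v)^2+\theta(u^2+\sigma^2)+(1-\theta)\,\mathbb E(\sigma\mathsf z-u)_+^2.$$
The right side is at least $\theta\sigma(v)^2+\delta(\theta)\sigma^2$.

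Also, $\Pr(\nu_i=0)\ge e^{-\eta}$. By Cauchy–Schwarz and the fourth-moment bound, omitting $\tau p$ rows reduces the sum of squared distances by at most $C\sqrt\tau\,p$, w.h.p. Chebyshev's inequality and a finite grid in $\sigma$ therefore give, w.h.p. and simultaneously for all $\sigma\in[0,1]$,
$$\operatorname{dist}(\sigma\mathsf h,\mathcal T)^2\ge p\Big[e^{-\eta}\big(\theta\sigma(v)^2+\delta(\theta)\sigma^2\big)-C\sqrt\tau\Big].\tag{12}$$

Let $u_*$ be the minimizer in the definition of $\delta(\theta')$. Write
$$-\langle\mathsf g,a\rangle=\langle-\mathsf g-u_*\mathbf1,a\rangle+u_*\sum_ja_j.$$
The sign constraints, Cauchy–Schwarz, and (9) give, w.h.p. for all $a\in\mathcal D$,
$$-\langle\mathsf g,a\rangle\le\sqrt q\,\Big(\|a\|_2\sqrt{\delta(\theta')}+o_k(1)\Big).\tag{13}$$

By the choice of $\eta$, the function
$$\sqrt{\rho e^{-\eta}\big(\theta s^2+\delta(\theta)\sigma^2\big)}-\sigma\sqrt{\delta(\theta')}$$
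has a positive minimum on $\{s,\sigma\ge0:\ 1/2\le s^2+\sigma^2\le1\}$. Choose $\tau$ small in terms of this minimum. Since $|\mathsf z|\,\|a\|_2\le|\mathsf z|$, (11)–(13) show that, for large $k$, w.h.p.
$$\min_{a\in\mathcal D}\operatorname{dist}(Ga,\mathcal T)>\tau\sqrt p.$$

If $\Phi_G\le\tau p$, then for some $a$ all but at most $\tau p$ retained rows are within $\tau$ of their sets $T_i$. This contradicts the last display. All estimates are uniform in the triple, so for large $k$ and $n$,
$$\mathbb E\Phi_G\ge\tfrac34\tau p.\tag{14}$$

### E. Return to the Sparse Matrix

Choose $\zeta$ so that $C_\tau\zeta<\tau/8$. Replace the minimum defining $\Phi$ by the soft minimum $-R^{-1}\ln\sum_b\exp(-R\,\cdot)$. This changes its value by at most $q\ln(3/\zeta)/R$. Choose the constant $R$ so that this is below $\tau p/16$.

By (9), the third derivative of the soft minimum in any replaced matrix entry is at most $C_{\tau,R}\lambda^{-9/8}$. The centered Poisson entries and their Gaussian replacements have equal first two moments. Their third absolute moments are $O(\lambda/q)$.

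Replacing the entries one at a time and using Taylor's formula, as in [13], changes the expectation by at most a constant times
$$pq\cdot\frac\lambda q\cdot\lambda^{-9/8}=p\lambda^{-1/8}.$$
Together with (14), this gives $\mathbb E\Phi\ge\tau p/2$ for large $k$ and $n$.

The rows of $B'$ are independent, and changing one row changes $\Phi$ by at most one. The bounded differences inequality gives
$$\Pr(\Phi\le\tau p/4)\le e^{-\tau^2p/8}.$$
There are only $e^{o_k(1)q}$ triples. For large $k$, therefore, w.h.p. every triple has $\Phi>\tau p/4$. This contradicts (10) and proves the proposition. ∎
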